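\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title{The exact $\Gamma$-limit of non-local, non-convex functionals\\
and the critical exponent $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-local, non-convex functionals that Brezis and Nguyen associate with a function $\varphi$ and an exponent $p\ge1$ are known to $\Gamma$-converge to $\kappa$ times their pointwise limit, where $\kappa\le 1$ is defined only implicitly. We prove that $\kappa=1$ whenever $\varphi(t)$ is a concave function of $t^{p+4}$. This holds in every dimension and for vector-valued maps, and it determines the $\Gamma$-limit for the Gaussian and the truncated quadratic used in image processing. For the total variation the exponent is optimal: if $p=1$ and $\varphi(t)$ is a multiple of $\min\{t^q,1\}$, then $\kappa=1$ if and only if $q\le5$. We also obtain $\kappa=1$ for a class of non-monotone $\varphi$.
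\end{abstract}

\section{Introduction and statement of the main results}

Let $p\ge1$ and $d,m\ge1$, and let $\Omega$ be either $\R^d$ or a smooth bounded domain of $\R^d$. Let $\varphi:[0,+\infty)\to[0,+\infty)$ be a Borel function with $\varphi(0)=0$. For $\delta>0$ and measurable $u:\Omega\to\R^m$, consider
\begin{equation}\label{def-L}
\Lambda_\delta(u,\Omega):=\int_\Omega\int_\Omega
\frac{\delta^p\,\varphi(|u(x)-u(y)|/\delta)}{|x-y|^{p+d}}\,dx\,dy .
\end{equation}
In the statements of this section $\varphi$ is normalized by
\begin{equation}\label{norm}
N(\varphi):=\int_0^\infty\varphi(t)\,t^{-p-1}\,dt=\frac12 .
\end{equation}
The natural limit of $\Lambda_\delta$ on smooth maps, as $\delta\to0$, is then
\begin{equation}\label{def-L0}
\Lambda_0(u,\Omega):=\frac12\int_{\Sp^{d-1}}\int_\Omega|\partial_\sigma u|^p\,dx\,d\sigma .
\end{equation}
For $p=1$ the inner integral is the total variation of the measure $\partial_\sigma u$. We set $\Lambda_0=+\infty$ outside $W^{1,p}(\Omega;\R^m)$ if $p>1$, and outside $BV(\Omega;\R^m)$ if $p=1$. When $m=1$,
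\[
\Lambda_0(u,\Omega)=\gamma_{d,p}\int_\Omega|\nabla u|^p,\qquad
\gamma_{d,p}:=\frac12\int_{\Sp^{d-1}}|\sigma_1|^p\,d\sigma,\qquad \gamma_{1,p}=1 .
\]

Suppose for a moment that $m=1$, that $\varphi$ is continuous apart from finitely many jumps, and that
\begin{equation}\label{growth}
\varphi(t)\le C\min\{t^{p+1},1\}.
\end{equation}
Brezis and Nguyen proved that, if $\varphi$ is non-decreasing \cite{BN1,BN2} or if $d=1$ \cite{BN3}, then
\begin{equation}\label{kappa}
\Lambda_\delta(\cdot,\Omega)\ \ \Gamma\text{-converges in }L^p(\Omega)\text{ to }\ \kappa\,\Lambda_0(\cdot,\Omega)
\end{equation}
for a constant $\kappa\in[0,1]$ independent of $\Omega$. This constant is an infimum over all families converging to an affine function, and $\kappa<1$ means that fine oscillations lower the energy. To our knowledge, its value has remained unknown for the two functions taken from image processing in \cite{BN1}, namely the multiples of
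\begin{equation}\label{examples}
\min\{t^2,1\}\qquad\text{and}\qquad 1-e^{-t^2}\qquad(p=1).
\end{equation}

Our first theorem identifies the $\Gamma$-limit for a class that contains both.

\begin{theorem}\label{thm1}
Let $p\ge1$ and $d,m\ge1$. Assume that $\varphi$ satisfies \eqref{norm} and that
\begin{equation}\label{concave}
\varphi(t)=\psi(t^{p+4})\quad\text{for some concave function }\psi:[0,+\infty)\to[0,+\infty).
\end{equation}
Then, as $\delta\to0$, $\Lambda_\delta(\cdot,\Omega)$ $\Gamma$-converges in $L^p(\Omega;\R^m)$ to $\Lambda_0(\cdot,\Omega)$. In particular, \eqref{kappa} holds with $\kappa=1$.
\end{theorem}

For the total variation, the exponent $p+4=5$ cannot be increased.

\begin{theorem}\label{thm2}
Let $m=1$, $d\ge1$, $q>p$, and let $\varphi$ be the multiple of $\min\{t^q,1\}$ that satisfies \eqref{norm}. If $p=1$, then
\[
\kappa=1\quad\text{if and only if}\quad q\le5 .
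\]
If $p>1$, then $\kappa=1$ for $q\le p+4$, and $\kappa<1$ for $q>2p+3$.
\end{theorem}

We add three comments.

\smallskip
$\bullet$ On the condition \eqref{concave}. It holds as soon as $\varphi$ is a concave function of $t^q$ for some $0<q\le p+4$. Concavity in $t^2$ is the usual hypothesis of half-quadratic regularization in imaging (see \cite{CBAB}). For $p=1$, Theorem~\ref{thm1} thus covers \eqref{examples}, as well as $t^2/(1+t^2)$ and $\log(1+t^2)$. The bound \eqref{growth} is not required.

\smallskip
$\bullet$ On image processing. Let $\Omega$ be bounded and let $\varphi$ be a multiple of one of the functions in \eqref{examples}. By \cite[Theorem~4]{BN1}, the minimizers of $\lambda\int_\Omega|u-f|^2+\Lambda_\delta(u,\Omega)$ converge to the minimizer of the Rudin--Osher--Fatemi functional $\lambda\int_\Omega|u-f|^2+\kappa\Lambda_0(u,\Omega)$. Theorem~\ref{thm1} removes the unknown parameter from this limit problem. It also gives the $\Gamma$-limit for color images ($m=3$), to which \eqref{kappa} does not apply.

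\smallskip
$\bullet$ On what is left open. We do not characterize all $\varphi$ with $\kappa=1$, and for $p>1$ we do not decide the range $p+4<q\le2p+3$.

\medskip
The inequality $\kappa<1$ in Theorem~\ref{thm2} comes from a general necessary condition.

\begin{proposition}\label{prop}
Let $m=1$, let $\Omega$ be bounded, and let $\varphi$ satisfy \eqref{norm}. If $\Lambda_\delta(\cdot,\Omega)$ $\Gamma$-converges in $L^p(\Omega)$ to $\Lambda_0(\cdot,\Omega)$, then
\begin{equation}\label{Q}
Q(\omega):=\int_0^\infty\varphi(h)\,\frac{d^2}{dh^2}\Big(\frac{\sin^2(\omega h)}{h^{p+1}}\Big)\,dh\ \ge\ 0
\qquad\text{for all }\omega>0 .
\end{equation}
The converse is false, even for $p=1$ and a non-decreasing, piecewise affine $\varphi$ satisfying \eqref{growth}.
\end{proposition}

Condition \eqref{Q} expresses the linear stability of affine functions. Since it is not sufficient in general, Theorem~\ref{thm1} requires a nonlinear argument.

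The last result concerns functions $\varphi$ that need not be monotone, as in \cite{BN3}. It applies, for instance, to multiples of $1-t^{-1}\sin t$ and of $1-e^{-t^2}\cos(at)$, $a\in\R$.

\begin{theorem}\label{thm3}
Let $p=m=1$ and $d\ge1$. Assume that $\varphi$ satisfies \eqref{norm} and \eqref{growth}, that $\liminf_{t\to+\infty}\varphi(t)>0$, and that
\begin{equation}\label{negdef}
\varphi(t)=\int_{(0,\infty)}(1-\cos\xi t)\,d\nu(\xi)
\end{equation}
for some non-negative measure $\nu$. Then $\Lambda_\delta(\cdot,\Omega)$ $\Gamma$-converges in $L^1(\Omega)$ to $\Lambda_0(\cdot,\Omega)$.
\end{theorem}

The study of $\kappa$ began with $\varphi=\frac p2\mathbf 1_{(1,+\infty)}$. For this function Nguyen \cite{Ng}, building on his work with Bourgain \cite{BoN}, proved \eqref{kappa} with $0<\kappa<1$. Antonucci, Gobbino, Migliorini and Picenni \cite{AGMP} then computed $\kappa=\int_1^2r^{-p}\,dr$. Brezis and Nguyen expected that $\kappa<1$ for every non-decreasing $\varphi$, and asked for a description of the $\varphi$ with $\kappa=1$ should there be any \cite[Open problem~2 and the lines after it]{BN1}. Antonucci, Gobbino and Picenni \cite{AGP} found the first such functions for $p=1$; they are piecewise affine with nodes at the powers of $2$. See \cite{AGMP2} for an overview. For maps between circles, an instability similar to the one in Theorem~\ref{thm2} was recently found by Martino, Mazowiecka and Schikorra \cite{MMS}.

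From \cite{AGMP,AGP} we take the reduction to monotone functions of one variable by slicing, truncation and rearrangement. Our formula for the energy in terms of the inverse function (Lemma~\ref{lem-ramp}) is a continuous analogue of their formula in terms of step lengths. The main new ingredient is a sharp inequality for the cubes of the increments of an arbitrary function (Lemma~\ref{lem-cubic}). We apply it after writing a second primitive of the kernel $r^{-p-1}$ as a superposition of truncated cubics. Theorem~\ref{thm3} rests instead on \cite{BN3} and on the Fourier formula for the degree \cite{Br}.

Theorem~\ref{thm1} is proved in Section~\ref{sec2}, Proposition~\ref{prop} and Theorem~\ref{thm2} in Section~\ref{sec3}, and Theorem~\ref{thm3} in Section~\ref{sec4}.

\section{Proof of Theorem~\ref{thm1}}\label{sec2}

We have to verify two properties for each $u\in L^p(\Omega;\R^m)$.
\begin{enumerate}
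\item[(G1)] If $u_\delta\to u$ in $L^p$, then $\liminf_{\delta\to0}\Lambda_\delta(u_\delta,\Omega)\ge\Lambda_0(u,\Omega)$.
\item[(G2)] There is a family $u_\delta\to u$ in $L^p$ with $\limsup_{\delta\to0}\Lambda_\delta(u_\delta,\Omega)\le\Lambda_0(u,\Omega)$.
\end{enumerate}
Throughout, $r_+=\max\{r,0\}$ and
\[
\varphi_*(t):=\min\{t^{p+4},1\}.
\]

Let $\varphi$ and $\psi$ be as in Theorem~\ref{thm1}. Being concave and non-negative, $\psi$ is non-decreasing. Since $N(\varphi)<+\infty$, we have $\psi(0+)=0$ and $\psi'(+\infty)=0$. Hence $\psi(s)=\int_{(0,\infty)}\min\{s,b\}\,d(-\psi')(b)$. So $\varphi$ is continuous and non-decreasing, and there is a non-negative measure $\mu$ on $(0,+\infty)$ such that
\begin{equation}\label{mixture}
\varphi(t)=\int\varphi_*(t/a)\,d\mu(a),\qquad 2N(\varphi_*)\int a^{-p}\,d\mu(a)=2N(\varphi)=1 .
\end{equation}

\subsection{Proof of Property (G2)}

Property (G2) follows from the next lemma with $\bar\varphi=\varphi$. The computation is the one used for pointwise convergence in \cite{BN1}.

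\begin{lemma}\label{lem-G2}
Let $\varphi$ be continuous and satisfy \eqref{norm}. Assume that $\varphi\le\bar\varphi$, where $\bar\varphi$ is non-decreasing and $N(\bar\varphi)<+\infty$. Then {\rm (G2)} holds.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^d;\R^m)$ have Lipschitz constant $K$, and let $B\subset\R^d$ be bounded and open. The contribution of the pairs $(x,y)\in B\times\R^d$ to $\Lambda_\delta(u,\R^d)$ is
\[
\int_B\int_{\Sp^{d-1}}\int_0^\infty
\varphi\Big(\frac{|u(x+\delta r\sigma)-u(x)|}{\delta}\Big)\frac{dr}{r^{p+1}}\,d\sigma\,dx .
\]
The integrand is at most $\bar\varphi(Kr)r^{-p-1}$, so this tends to $\Lambda_0(u,B)$ by dominated convergence. If $\Omega$ is bounded, take $B=\Omega$. If $\Omega=\R^d$, let $B$ be a ball containing the $1$-neighborhood of the support of $u$. The pairs with $x\notin B$ then contribute at most $C\delta^p\bar\varphi(\|u\|_\infty/\delta)$. This tends to $0$, because $t^{-p}\bar\varphi(t)\le p\int_t^\infty\bar\varphi(s)s^{-p-1}\,ds$. In both cases
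\[
\limsup_{\delta\to0}\Lambda_\delta(u,\Omega)\le\Lambda_0(u,\Omega).
\]

Every $u$ with $\Lambda_0(u,\Omega)<+\infty$ is the $L^p$-limit of restrictions $u_k$ of maps in $C_c^\infty(\R^d;\R^m)$ with $\Lambda_0(u_k,\Omega)\to\Lambda_0(u,\Omega)$. For $p>1$ this is density in $W^{1,p}$. For $p=1$ it follows from strict approximation in $BV$ and Reshetnyak's continuity theorem \cite[Theorems~3.9 and~2.39]{AFP}. A diagonal argument gives (G2).
\end{proof}

\subsection{Proof of Property (G1)}

The proof has three parts: an inequality for increments, a sharp lower bound for monotone periodic profiles, and the passage to general maps.

\subsubsection{An inequality for cubes of increments}

\begin{lemma}\label{lem-cubic}
Let $L>0$, and let $Y:\R\to\R$ be measurable and locally bounded, with $Y(s+L)-Y(s)$ independent of $s$. Then
\begin{equation}\label{cubic}
\int_0^L\big(Y(s+1)-Y(s)\big)_+^3\,ds\ \le\ 4\int_0^1\int_0^L\big(Y(s+h)-Y(s)\big)_+^3\,ds\,dh .
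\end{equation}
\end{lemma}

Affine functions give equality. The triangle inequality yields \eqref{cubic} only with $8$ in place of $4$, and we need the exact constant.

\begin{proof}
\emph{Step 1: a pointwise inequality.} For real numbers $a,b,c$, put
\[
\alpha=a+b,\qquad \beta=b+c,\qquad D=a+b+c,\qquad g(a,b)=3(a+b)_+^2(b-a).
\]
We claim that
\begin{equation}\label{pointwise}
2b_+^3+\alpha_+^3+\beta_+^3+g(b,c)-g(a,b)\ \ge\ D_+^3+3D_+\big((c-a)^2-b^2\big).
\end{equation}
Let $T(r)=r^2(4r-6b)$. The left-hand side of \eqref{pointwise} equals $2b_+^3+T(\alpha_+)+T(\beta_+)$. Since $D=\alpha+\beta-b$ and $c-a=\beta-\alpha$, expanding gives the identity
\begin{equation}\label{identity}
2b^3+T(\alpha)+T(\beta)=D^3+3D\big((c-a)^2-b^2\big).
\end{equation}
Let $\Theta(a,b,c)$ be the left-hand side of \eqref{pointwise} minus the right-hand side. Then $\Theta(a,b,c)-\Theta(-a,-b,-c)$ is the difference of the two sides of \eqref{identity}, which is zero. We may therefore assume that $b\ge0$. There are three cases.

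If $D>0$, then \eqref{identity} gives $\Theta=T(\alpha_+)-T(\alpha)+T(\beta_+)-T(\beta)$. This is non-negative, because $T\le0$ on $(-\infty,0]$.

If $D\le0$ and one of $\alpha,\beta$ is non-positive, say $\beta\le 0$, then
\[
\Theta=2b^3+T(\alpha_+)=2(\alpha_+-b)^2(2\alpha_++b)\ge0 .
\]

If $D\le0$ and $\alpha,\beta>0$, then $0<\beta\le b-\alpha\le b$. Since $T$ decreases on $[0,b]$,
\[
\Theta=2b^3+T(\alpha)+T(\beta)\ge2b^3+T(\alpha)+T(b-\alpha)=0,
\]
where the last equality is \eqref{identity} with $D=0$. This proves \eqref{pointwise}.

\smallskip
\emph{Step 2: integration.} Let $\mathcal T$ be the set of triples $(s,t,t')$ with $s<t<t'<s+1$, taken modulo translation by $(L,L,L)$ and equipped with Lebesgue measure. The functions
\[
a=Y(t)-Y(s),\qquad b=Y(t')-Y(t),\qquad c=Y(s+1)-Y(t')
\]
are well defined and bounded on $\mathcal T$. The map $(s,t,t')\mapsto(t,t',s+1)$ is a measure-preserving bijection of $\mathcal T$, and it transforms the pair $(a,b)$ into $(b,c)$. Hence
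\[
\int_{\mathcal T}g(b,c)=\int_{\mathcal T}g(a,b),\qquad
\int_{\mathcal T}b_+^3=\int_{\mathcal T}a_+^3,\qquad
\int_{\mathcal T}\beta_+^3=\int_{\mathcal T}\alpha_+^3 .
\]
As $\alpha=Y(t')-Y(s)$, the integral of the left-hand side of \eqref{pointwise} is
\begin{equation}\label{lhs}
2\int_{\mathcal T}(a_+^3+\alpha_+^3)=2\int_0^L\int_0^1\big(Y(s+h)-Y(s)\big)_+^3\,dh\,ds .
\end{equation}
On the right-hand side, $D=Y(s+1)-Y(s)$ depends only on $s$. Moreover,
\[
(c-a)^2-b^2=Z(s,t)\,Z(s,t'),\qquad\text{where }Z(s,t):=Y(s)+Y(s+1)-2Y(t).
\]
So the integral of the right-hand side is
\begin{equation}\label{rhs}
\frac12\int_0^LD_+^3\,ds+\frac32\int_0^LD_+\Big(\int_s^{s+1}Z(s,t)\,dt\Big)^2ds\ \ge\ \frac12\int_0^LD_+^3\,ds .
\end{equation}
Comparing \eqref{lhs} and \eqref{rhs} gives \eqref{cubic}.
\end{proof}

\subsubsection{Monotone periodic profiles}

Given $\ell,L>0$, an \emph{$(\ell,L)$-profile} is a measurable function $w:\R\to\R$ with $w(x+\ell)=w(x)+L$ for all $x$. For any $\varphi$, normalized or not, its energy per period is
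\[
E_\varphi(w):=\int_0^\ell\int_\R\frac{\varphi(|w(y)-w(x)|)}{|y-x|^{p+1}}\,dy\,dx .
\]
By periodicity, $(0,\ell)$ may be replaced by any interval of length $\ell$, and the pairs with $y>x$ contribute exactly one half. The affine profile $w_0(x)=Lx/\ell$ has energy
\begin{equation}\label{affine}
E_\varphi(w_0)=2N(\varphi)\,L^p\ell^{1-p}.
\end{equation}

Let $w$ be a non-decreasing, right-continuous $(\ell,L)$-profile. Define
\[
X(s):=\min\{x:\ w(x)\ge s\},\qquad X_h(s):=\frac{X(s+h)-X(s)}{h}\quad(h>0),\qquad \lambda:=\frac\ell L .
\]
Then $w(x)<s$ if and only if $x<X(s)$, and $X(s+L)=X(s)+\ell$. Thus $X_h$ is non-negative, bounded and $L$-periodic, with mean value $\lambda$. For convex $f$ we set
\[
M_f(h):=\int_0^L\big(f(X_h(s))-f(\lambda)\big)\,ds ,
\]
which is non-negative by Jensen's inequality. Finally, let
\[
V(r):=-\log r\quad\text{if }p=1,\qquad V(r):=\frac{r^{1-p}}{p(p-1)}\quad\text{if }p>1,
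\]
so that $V'(r)=-r^{-p}/p$ and $V''(r)=r^{-p-1}$.

\begin{lemma}\label{lem-ramp}
Let $0<h<k$ and $\rho_{h,k}(t):=(t-h)_+-(t-k)_+$. If $\inf X_h>0$, then
\[
E_{\rho_{h,k}}(w)-E_{\rho_{h,k}}(w_0)=2\big(h^{1-p}M_V(h)-k^{1-p}M_V(k)\big).
\]
\end{lemma}

\begin{proof}
For $x<y$, the number $\rho_{h,k}(w(y)-w(x))$ is the measure of the set of $s$ such that $w(x)<s$ and $s+h\le w(y)<s+k$. These conditions are equivalent to
\[
x<X(s)\qquad\text{and}\qquad X(s+h)\le y<X(s+k).
\]
The set of such triples $(x,y,s)$ is invariant under translation by $(\ell,\ell,L)$. We may therefore integrate $(y-x)^{-p-1}$ over its part $\{0\le s<L\}$ instead of its part $\{0\le x<\ell\}$. This gives
\[
\frac12E_{\rho_{h,k}}(w)=\int_0^L\int_{X(s+h)}^{X(s+k)}\int_{-\infty}^{X(s)}\frac{dx\,dy\,ds}{(y-x)^{p+1}}
=\int_0^L\big(V(hX_h(s))-V(kX_k(s))\big)\,ds .
\]
The same formula holds for $w_0$, with $X_h$ and $X_k$ replaced by $\lambda$. Subtract the two formulas and use $V(hr)-V(h\lambda)=h^{1-p}(V(r)-V(\lambda))$.
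\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem-key}
Every non-decreasing $(\ell,L)$-profile $w$ satisfies
\[
E_{\varphi_*}(w)\ge2N(\varphi_*)\,L^p\ell^{1-p}.
\]
\end{lemma}

\begin{proof}
We may assume that $E_{\varphi_*}(w)<+\infty$. Then $w$ has no jump, because $\varphi_*$ is positive on $(0,+\infty)$ and $(y-x)^{-p-1}$ is not integrable on $\{x<x_0<y\}$ near $(x_0,x_0)$. So $w$ is uniformly continuous. Since $w(X(s+h))-w(X(s))=h$, it follows that $\inf X_h>0$ for every $h>0$.

With $q=p+4$ we have $\varphi_*=q(q-1)\int_0^1h^{q-2}\rho_{h,1}\,dh$. Lemma~\ref{lem-ramp} then yields
\[
E_{\varphi_*}(w)-E_{\varphi_*}(w_0)=2q\Big((p+3)\int_0^1h^3M_V(h)\,dh-M_V(1)\Big).
\]
Recall \eqref{affine}, and that $M_V\ge0$ and $p+3\ge4$. It therefore suffices to prove
\begin{equation}\label{Mf}
M_f(1)\le4\int_0^1h^3M_f(h)\,dh
\end{equation}
for $f=V$.

Consider first $f_\tau(r):=\frac16(\tau-r)_+^3$, where $\tau>0$. Apply Lemma~\ref{lem-cubic} to $Y(s)=\tau s-X(s)$. Since $Y(s+h)-Y(s)=h(\tau-X_h(s))$, we get
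\[
\int_0^Lf_\tau(X_1(s))\,ds\le4\int_0^1h^3\int_0^Lf_\tau(X_h(s))\,ds\,dh .
\]
Because $4\int_0^1h^3\,dh=1$, subtracting $Lf_\tau(\lambda)$ from both sides gives \eqref{Mf} for $f=f_\tau$.

Next, $V^{(4)}(\tau)=(p+1)(p+2)\tau^{-p-3}$ is positive, and
\[
V''(r)=\int_0^\infty(\tau-r)_+V^{(4)}(\tau)\,d\tau=\int_0^\infty f_\tau''(r)\,V^{(4)}(\tau)\,d\tau\qquad(r>0).
\]
As $X_h$ has mean value $\lambda$, Taylor's formula shows that, for convex $f\in C^2(0,+\infty)$,
\[
M_f(h)=\int_0^L(X_h-\lambda)^2\int_0^1(1-\theta)\,f''\big(\lambda+\theta(X_h-\lambda)\big)\,d\theta\,ds .
\]
By Tonelli's theorem, $M_V(h)=\int_0^\infty M_{f_\tau}(h)\,V^{(4)}(\tau)\,d\tau$. Integrating \eqref{Mf} for $f_\tau$ against $V^{(4)}(\tau)\,d\tau$ proves \eqref{Mf} for $V$.
\end{proof}

\subsubsection{From profiles to general maps}

We use the rearrangement inequality of Garsia and Rodemich \cite{GR}. Let $v$ be a bounded measurable real function on a bounded interval $I$, and let $v^*$ be its non-decreasing rearrangement. Let $\Phi$ be continuous and non-decreasing with $\Phi(0)=0$, and let $K\ge0$ be non-increasing. Then
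\begin{equation}\label{GR}
\iint_{I\times I}\Phi(|v^*(x)-v^*(y)|)\,K(|x-y|)\,dx\,dy\le\iint_{I\times I}\Phi(|v(x)-v(y)|)\,K(|x-y|)\,dx\,dy .
\end{equation}
(This also follows from the version for integer-valued functions in \cite[Theorem~2.4]{AGMP}, by discretizing the range of $v$, first for bounded $K$.)

\begin{lemma}\label{lem-1d}
Let $\varphi$ be as in Theorem~\ref{thm1}. Let $I\subset\R$ be an open interval, let $\delta_k\to0$, and let $u_k\to u$ in $L^p(I;\R^m)$. Then
\begin{equation}\label{1d}
\liminf_{k\to+\infty}\Lambda_{\delta_k}(u_k,I)\ge\Lambda_0(u,I).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $m=1$ and $I=(0,\ell)$. We show that
\begin{equation}\label{osc}
\liminf_{k\to+\infty}\Lambda_{\delta_k}(u_k,I)\ge\ell^{1-p}\big(\operatorname*{ess\,sup}_Iu-\operatorname*{ess\,inf}_Iu\big)^p .
\end{equation}
We may assume that $u$ is not constant. Fix $A,B$ with $\operatorname{ess\,inf}u<A<B<\operatorname{ess\,sup}u$. There is $\eta>0$ such that, for large $k$, both $\{u_k\le A\}$ and $\{u_k\ge B\}$ have measure at least $\eta$. Let $v_k$ be the non-decreasing rearrangement of $\min\{B,\max\{A,u_k\}\}$. Write $\Lambda^*_\delta$ for the functional \eqref{def-L} built on $\varphi_*$. By the monotonicity of $\varphi_*$ and \eqref{GR},
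\[
\Lambda_\delta^*(v_k,I)\le\Lambda_\delta^*(u_k,I)\qquad\text{for every }\delta>0 .
\]

Extend $v_k$ to a non-decreasing $(\ell,B-A)$-profile. The extension is constant on $(-\eta,\eta)$ and on $(\ell-\eta,\ell+\eta)$. Hence $v_k(x)=v_k(y)$ whenever $x\in I$, $y\notin I$ and $|x-y|<\eta$. Using Lemma~\ref{lem-key} and $\varphi_*\le1$, we obtain
\[
2N(\varphi_*)(B-A)^p\ell^{1-p}\le\delta^pE_{\varphi_*}(v_k/\delta)\le\Lambda_\delta^*(u_k,I)+\frac{2\ell\delta^p}{p\,\eta^p}.
\]
Consequently $\liminf_k\Lambda^*_{a\delta_k}(u_k,I)\ge2N(\varphi_*)(B-A)^p\ell^{1-p}$ for every $a>0$. By \eqref{mixture} we have $\Lambda_\delta=\int a^{-p}\Lambda^*_{a\delta}\,d\mu(a)$, and Fatou's lemma gives
\[
\liminf_{k\to+\infty}\Lambda_{\delta_k}(u_k,I)\ge(B-A)^p\ell^{1-p}.
\]
Since $A$ and $B$ are arbitrary, \eqref{osc} follows.

\smallskip
\emph{Step 2.} In the general case, let $S$ be the left-hand side of \eqref{1d}, and assume that $S<+\infty$. Fix $h>0$. For a.e.\ $x\in(0,h)$, all the points $x_j=x+jh$, $j\in\Z$, that lie in $I$ are Lebesgue points of $u$. If $x_j,x_{j+1}\in I$, choose a unit vector $e_j\in\R^m$ with
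\[
e_j\cdot\big(u(x_{j+1})-u(x_j)\big)=|u(x_{j+1})-u(x_j)| .
\]
Replacing $u_k$ by $e_j\cdot u_k$ on $(x_j,x_{j+1})$ does not increase the energy on that interval. Apply \eqref{osc} to these scalar functions and sum over $j$. This gives
\[
S\ge h^{1-p}\sum_j|u(x_{j+1})-u(x_j)|^p .
\]
Averaging over $x\in(0,h)$, we find
\[
S\ge\int_{I\cap(I-h)}\Big|\frac{u(x+h)-u(x)}h\Big|^p\,dx .
\]
As $h\to0$, the difference quotients converge to $u'$ in the sense of distributions. Hence $u\in W^{1,p}$ if $p>1$, $u\in BV$ if $p=1$, and \eqref{1d} holds.
\end{proof}

The last step is the slicing argument of \cite[Section~4]{AGMP}. It does not use the monotonicity of $\varphi$.

\begin{lemma}\label{lem-slice}
Fix $p$, $m$ and $\varphi$. Assume that \eqref{1d} holds for all open intervals $I$, all $\delta_k\to0$, and all $u_k\to u$ in $L^p(I;\R^m)$. Then {\rm (G1)} holds in every dimension.
\end{lemma}

\begin{proof}
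Let $d\ge2$. For $\sigma\in\Sp^{d-1}$ and $z\in\sigma^\perp$, set $\Omega^{\sigma,z}=\{t\in\R:z+t\sigma\in\Omega\}$ and $u^{\sigma,z}(t)=u(z+t\sigma)$. Polar coordinates give
\[
\Lambda_\delta(u,\Omega)=\frac12\int_{\Sp^{d-1}}\int_{\sigma^\perp}\Lambda_\delta(u^{\sigma,z},\Omega^{\sigma,z})\,dz\,d\sigma .
\]
Let $\delta_k\to0$ and $u_k\to u$ in $L^p(\Omega;\R^m)$. Pass to a subsequence along which $\Lambda_{\delta_k}(u_k,\Omega)$ tends to its lower limit and $\sum_k\|u_k-u\|_p^p<+\infty$. Then, for each $\sigma$ and a.e.\ $z$, we have $u_k^{\sigma,z}\to u^{\sigma,z}$ in $L^p(\Omega^{\sigma,z};\R^m)$. Apply \eqref{1d} on each component of $\Omega^{\sigma,z}$ and use Fatou's lemma:
\[
\lim_{k\to+\infty}\Lambda_{\delta_k}(u_k,\Omega)\ge\frac12\int_{\Sp^{d-1}}\int_{\sigma^\perp}\int_{\Omega^{\sigma,z}}|(u^{\sigma,z})'|^p\,dz\,d\sigma .
\]
The right-hand side, finite or not, equals $\Lambda_0(u,\Omega)$ by the characterization of Sobolev and $BV$ maps through their sections; see \cite[Section~3.11]{AFP}.
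\end{proof}

Lemmas~\ref{lem-1d} and~\ref{lem-slice} give (G1). Together with Lemma~\ref{lem-G2}, this proves Theorem~\ref{thm1}.\qed

\section{Proofs of Proposition~\ref{prop} and Theorem~\ref{thm2}}\label{sec3}

A single profile with less energy than the affine one is enough to contradict (G1).

\begin{lemma}\label{lem-gap}
Let $m=1$, let $\Omega$ be bounded, and let $\varphi$ satisfy \eqref{norm}. If some non-decreasing $(L,L)$-profile $w$ satisfies $E_\varphi(w)<L$, then {\rm (G1)} fails.
\end{lemma}

\begin{proof}
The functions $u_\delta(x)=\delta w(x_1/\delta)$ converge uniformly to $u(x)=x_1$. The function
\[
e(t):=\int_\R\frac{\varphi(|w(t+r)-w(t)|)}{|r|^{p+1}}\,dr
\]
is $L$-periodic, with mean value $E_\varphi(w)/L<1$. Enlarge the domain of $y$ in \eqref{def-L} to $\R^d$ and use polar coordinates. As $\delta\to0$, we obtain
\[
\Lambda_\delta(u_\delta,\Omega)\le\gamma_{d,p}\int_\Omega e(x_1/\delta)\,dx\ \longrightarrow\ \frac{E_\varphi(w)}L\,\gamma_{d,p}|\Omega|<\Lambda_0(u,\Omega).\qedhere
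\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Necessity.} Let $\omega>0$, $L=\pi/\omega$ and $|\eps|<1/2$. Let $w$ be the inverse of
\[
X(s)=s+\frac{\eps}{2\omega}\sin(2\omega s).
\]
It is an increasing $(L,L)$-profile. The change of variables $x=X(s)$, $y=X(s+h)$ gives
\[
E_\varphi(w)=2\int_0^\infty\frac{\varphi(h)}{h^{p+1}}\int_0^L\frac{X'(s)X'(s+h)}{X_h(s)^{p+1}}\,ds\,dh .
\]
Here $X_h(s)=1+\eps\,\zeta\cos(2\omega s+\omega h)$, where $\zeta=\sin(\omega h)/(\omega h)$. Expanding in $\eps$, uniformly in $h$, we find
\begin{align*}
\frac1L\int_0^L\frac{X'(s)X'(s+h)}{X_h(s)^{p+1}}\,ds
&=1+\frac{\eps^2}2\Big(\cos2\omega h-2(p+1)\zeta\cos\omega h+\frac{(p+1)(p+2)}2\zeta^2\Big)+O(\eps^3)\\
&=1+\frac{\eps^2h^{p+1}}{4\omega^2}\,\frac{d^2}{dh^2}\Big(\frac{\sin^2\omega h}{h^{p+1}}\Big)+O(\eps^3).
\end{align*}
In particular the integral in \eqref{Q} converges absolutely, and
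\[
\frac{E_\varphi(w)}L=1+\frac{\eps^2}{2\omega^2}\,Q(\omega)+O(\eps^3).
\]
If $Q(\omega)<0$, Lemma~\ref{lem-gap} shows that (G1) fails.

\smallskip
\emph{Failure of the converse.} Let $p=1$ and
\[
\varphi=c_0\,(6\rho_{2,3}+39\rho_{3,4}+31\rho_{4,5}+6\rho_{5,6}),
\]
where $c_0>0$ is fixed by \eqref{norm}. The measure $\varphi''/c_0$ has masses $6,33,-8,-25,-6$ at the points $2,3,4,5,6$. Integrating by parts twice,
\begin{align*}
Q(\omega)&=\frac{c_0}6\big(9\sin^22\omega+22\sin^23\omega-3\sin^24\omega-6\sin^25\omega-\sin^26\omega\big)\\
&=\frac{c_0}6\big(\cos6\omega+3\cos4\omega-3\cos2\omega-1\big)^2\ \ge\ 0 .
\end{align*}

Let $w$ be the integer-valued, non-decreasing $(3,3)$-profile whose steps have height $1$ and lengths $1-2\eps$, $1+\eps$, $1+\eps$, repeated periodically. For a positive integer $k$, the number $kX_k(s)$ is a sum of $k$ consecutive lengths. Hence $M_V(3)=M_V(6)=0$ and
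\[
M_V(k)=-\log\Big(1-\frac{3\eps^2}{k^2}-\frac{2\chi_k\eps^3}{k^3}\Big)\quad\text{for }k=2,4,5,
\]
where $\chi_4=1$ and $\chi_2=\chi_5=-1$. By Lemma~\ref{lem-ramp} and \eqref{affine},
\[
E_\varphi(w)-3=2c_0\big(6M_V(2)-8M_V(4)-25M_V(5)\big)=-\frac{27}{10}\,c_0\,\eps^3+O(\eps^4).
\]
This is negative for small $\eps>0$, so (G1) fails by Lemma~\ref{lem-gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\varphi(t)=c_0\min\{t^q,1\}$. If $q\le p+4$, then \eqref{concave} holds, and $\kappa=1$ by Theorem~\ref{thm1}.

Let $q>2p+3$. Then \eqref{kappa} applies, and since $\kappa$ does not depend on $\Omega$, we may take $\Omega$ bounded. Two integrations by parts give
\begin{equation}\label{Qq}
Q(\omega)=c_0\,q\Big((q-1)\int_0^1h^{q-p-3}\sin^2(\omega h)\,dh-\sin^2\omega\Big).
\end{equation}
Take $\omega=(n+\frac12)\pi$ and let $n\to+\infty$. By the Riemann--Lebesgue lemma, the expression in parentheses tends to
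\[
\frac{q-1}{2(q-p-2)}-1=\frac{2p+3-q}{2(q-p-2)}<0 .
\]
Proposition~\ref{prop} then gives $\kappa<1$. For $p=1$ the two thresholds $p+4$ and $2p+3$ are both equal to $5$.
\end{proof}

\begin{remark}
For $p=1$ and $q=5$, formula \eqref{Qq} becomes $Q(\omega)=5c_0(\cos\omega-\omega^{-1}\sin\omega)^2$. At the critical exponent, affine profiles are thus still minimizers, although the second variation vanishes at every root of $\tan\omega=\omega$.
\end{remark}

\begin{remark}
Smoothness and strict monotonicity of $\varphi$ do not imply $\kappa=1$. Let $p=1$. The real-analytic, strictly increasing functions $t^6(1+t^n)^{-6/n}$ are bounded by $\min\{t^6,1\}$ and converge to it as $n\to+\infty$. By dominated convergence, they violate \eqref{Q} for large $n$.
\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{sec4}

In this section $p=m=1$ and $\varphi$ is as in Theorem~\ref{thm3}. We will use
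\begin{equation}\label{fejer}
\int_\R\frac{1-\cos\theta r}{r^2}\,dr=\pi|\theta|\qquad(\theta\in\R).
\end{equation}
By \eqref{negdef} and \eqref{fejer}, the normalization \eqref{norm} reads $\pi\int\xi\,d\nu(\xi)=1$. In particular $\varphi$ is Lipschitz continuous. It has no positive zero $t_0$, since \eqref{negdef} would then force $\varphi(nt_0)=0$ for all integers $n\ge1$. Moreover, $\liminf_{t\to0}\varphi(t)/t^2>0$ by Fatou's lemma. Hence
\begin{equation}\label{below}
\varphi(t)\ge c_1\min\{t^2,1\}\qquad\text{for some }c_1>0 .
\end{equation}

Rearrangement is no longer available, so the next lemma treats arbitrary profiles.

\begin{lemma}\label{lem-degree}
Every $(\ell,L)$-profile $w$ satisfies $E_\varphi(w)\ge L$.
\end{lemma}

\begin{proof}
Since $p=1$, the energy is invariant under dilations of $x$, and we may take $\ell=2\pi$. We may also assume that $E_\varphi(w)<+\infty$. Put $\theta=L/(2\pi)$ and $v(x)=w(x)-\theta x$. The function $v$ is $2\pi$-periodic, and \eqref{below} implies
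\[
\int_0^{2\pi}\int_\R\frac{\min\{|v(y)-v(x)|^2,1\}}{|y-x|^2}\,dy\,dx<+\infty .
\]
By dominated convergence, $\xi\mapsto e^{i\xi v}$ is a continuous map from $\R$ to $H^{1/2}(\R/2\pi\Z;\Sp^1)$.

Let $a_n(\xi)$ be the Fourier coefficients of $e^{i\xi v}$. For a map in $H^{1/2}(\R/2\pi\Z;\Sp^1)$, the sum $\sum_nn|a_n|^2$ is an integer, namely the degree of the map \cite{Br}. Here this sum is continuous in $\xi$ and vanishes at $\xi=0$. Therefore
\[
\sum_nn|a_n(\xi)|^2=0\quad\text{and}\quad\sum_n|a_n(\xi)|^2=1\qquad\text{for all }\xi .
\]
For $\xi>0$, Parseval's identity and \eqref{fejer} now give
\[
\int_0^{2\pi}\int_\R\frac{1-\cos\big(\xi(w(x+r)-w(x))\big)}{r^2}\,dr\,dx
=2\pi^2\sum_n|n+\xi\theta|\,|a_n(\xi)|^2\ \ge\ 2\pi^2\xi\theta=\pi\xi L .
\]
Integrating with respect to $\nu$ yields $E_\varphi(w)\ge L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Property (G2) follows from Lemma~\ref{lem-G2} and \eqref{growth}. By Lemma~\ref{lem-slice}, it remains to prove (G1) on open intervals.

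We use two results of \cite{BN3} (Theorem~1.1 and Lemma~2.2 there). First, \eqref{kappa} holds on every open interval, with the same constant $\kappa\in[0,1]$. Second, there are functions $u_\delta$ on $(0,1)$ such that $\limsup_{\delta\to0}\Lambda_\delta(u_\delta,(0,1))\le\kappa$ and, for small $\delta$,
\[
u_\delta(x)=x\quad\text{on }(0,\eta)\cup(1-\eta,1),\qquad\eta:=\delta^{1/2}/6 .
\]

Extend $u_\delta$ to a $(1,1)$-profile, and consider the pairs with $x\in(0,1)$ and $y\notin(0,1)$. If $|x-y|<\eta$, then $u_\delta(y)-u_\delta(x)=y-x$. For the other pairs we use that $\varphi$ is bounded. By Lemma~\ref{lem-degree},
\[
1\le\delta E_\varphi(u_\delta/\delta)\le\Lambda_\delta(u_\delta,(0,1))+2\delta\int_0^{\eta/\delta}\frac{\varphi(t)}t\,dt+\frac{C\delta}\eta .
\]
The last two terms tend to $0$ by \eqref{growth}. Hence $\kappa=1$, which completes the proof.
\end{proof}

\end{document}
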